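# The h-principle for group-like sheaves, without delooping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupers proved that Gromov's h-principle for microflexible invariant sheaves extends to closed manifolds when the sheaf is group-like on annuli. We give a short proof. The resolutions by slices, the bar constructions and the McDuff–Segal theorem of the original argument are replaced by one lemma, proved here by barycentric subdivision: a fibrewise equivalence of microfibrations is an equivalence. We also show that the homological half of the theorem needs a finiteness hypothesis that its original statement omits.

## 1. Introduction

Fix CAT = Diff, PL or Top. We use the definitions of Kupers [7], which are recalled in §2. Condition (H) says that homotopy classes of sections over annuli form a groupoid. Condition (W) also asks that gluing on certain annuli be a weak equivalence.

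**Theorem.** *Let $j\colon\Psi\to\Gamma$ be a map of CAT-invariant sheaves on $n$-manifolds. Suppose that $\Psi$ is microflexible, $\Gamma$ is flexible, and $\Psi(\mathbb R^n)\to\Gamma(\mathbb R^n)$ is a weak equivalence. Let $N$ be an $n$-manifold without boundary, $A\subset N$ a closed set, and $a$ a boundary condition along $A$. Consider*
$$j\colon \Psi(N\operatorname{rel}a)\longrightarrow\Gamma(N\operatorname{rel}ja).$$

*(i) If $\Psi$ satisfies (H), and the relatively compact components of $N\setminus A$ all lie in one compact set, this map is a homology equivalence.*

*(ii) If $\Psi$ satisfies (W), this map is a weak equivalence.*

Take $\Gamma$ to be Gromov's sheaf $\Psi^f$ of formal sections. Given a manifold $M$ and a boundary condition along $\partial M$, let $N$ be $M$ with a thin open external collar, and put $A=N\setminus\operatorname{int}M$. This gives the main theorem of [7].

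**Corollary.** *Let $\Psi$ be a microflexible CAT-invariant sheaf, $M$ an $n$-manifold, and $b$ a boundary condition along $\partial M$. Under (W), the map $\Psi(M\operatorname{rel}b)\to\Psi^f(M\operatorname{rel}jb)$ is a weak equivalence. Under (H), it is a homology equivalence if $M$ has finitely many compact components, for example if $M$ is compact or connected.*

The finiteness hypothesis does not appear in [7], where the proof begins by assuming that $M$ is connected. Without it the homological statement is false, as we show in §6.

**Previous work.** To our knowledge, the only published proof in this generality is that of [7, §4]. Kupers credits unpublished versions of (ii) to Weiss, Galatius, Perlmutter and Schommer-Pries. Related theorems with different hypotheses are due to Dotto [3], using cobordism-like categories, and Nariman [10], using Thurston's fragmentation.

Kupers first studies composition of annuli by explicit lifts and oriented bordism. He then resolves both sheaves by semisimplicial spaces of slices, using two deformation lemmas and a colouring argument. He identifies the resolutions with bar constructions and applies the McDuff–Segal theorem [9]. A further resolution passes from spherical boundary to general manifolds.

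**What is new.** We work directly with the restriction map $p\colon\Psi(D^n)\to\Psi(S^{n-1})$. Gluing on an annulus is an equivalence between fibres of $p$. By the fibrewise lemma, $p$ is therefore trivial up to equivalence over every path. It follows that pullbacks of $p$ are equivalent to homotopy pullbacks, to which Gromov's theorem applies. One argument proves (i) and (ii).

Besides textbook homotopy theory, we use two results that are also inputs to [7]: Gromov's theorem for open manifolds, and the description of the homotopy groups of a sheaf by maps of discs. Both are stated in §2.

**Sources of ideas.** For weak equivalences, Lemma 1 is a known property of simplicial presheaves; see [2, §1] and the references there. Lemma 2 is a relative of the microfibration lemmas of Weiss [13] and Raptis [11], and of a homological version due to Aumonier and Das [1]. Those results compare a microfibration with a fibration, whereas we must compare two microfibrations. Our proof uses Dress's bisimplicial set [4]. The thin collar and the factorisation of $\iota$ in Lemma 3 are ideas from [7].

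## 2. The setting

### Spaces

A *space* is a sheaf of sets on the category of CAT-manifolds without boundary and CAT maps. Elements of $X(P)$ are written as maps $P\to X$, and formulas in variables denote maps of sheaves. A homotopy is a map $X\times\mathbb R\to X'$.

As in [7, Appendix A], a map from a compact convex polytope $C$ means a *germ* of a map along $C$ in its affine span. The maps $\Delta^k\to X$ form a simplicial set $\operatorname{Sing}X$, by which weak equivalences and homology equivalences are defined. The functor $\operatorname{Sing}$ preserves finite limits and homotopies. Since simplices are compact, it also preserves filtered colimits.

Absolute and relative homotopy groups can be computed from maps of discs into the spaces themselves. This is due to Madsen and Weiss [8, §2.4 and Appendix A]; see also [2], which covers PL and Top. It gives the usual *compression criterion*:

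> A map $f\colon X\to X'$ is a weak equivalence if and only if, for every $x'\colon C\to X'$, every germ along $\partial C$ of a lift of $x'$ extends to a map $x\colon C\to X$ with $fx\simeq x'$ relative to a neighbourhood of $\partial C$.

Here $C$ ranges over simplices or, equivalently, over compact convex polytopes. Three familiar facts follow as they do for topological spaces.

**(a)** *Any product of weak equivalences is a weak equivalence.* Apply the criterion in every factor to the same slightly smaller simplex. The resulting homotopies are then fixed on a common neighbourhood of $\partial C$.

**(b)** *If $E\to\mathbb R$ is a Serre fibration, the inclusion of each fibre $E_t$ is a weak equivalence.* Given $(C,\partial C)\to(E,E_t)$, contract its projection to $t$ relative to the boundary, and lift the contraction.

**(c)** *The homotopy pullback*
$$\{(y,\gamma,e)\mid \gamma\colon\mathbb R\to B,\ \gamma(0)=q(y),\ \gamma(1)=p(e)\}$$
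*of a diagram $Y\xrightarrow{q}B\xleftarrow{p}E$ takes termwise weak equivalences to weak equivalences.* To check the criterion, reparametrise $\gamma$ to be stationary on $(-\infty,\frac13]$ and $[\frac23,\infty)$. Compress $y$ and $e$, absorbing the two homotopies into the stationary ends of $\gamma$. Then compress $\gamma$ over $C\times[0,1]$.

### Microfibrations

A map $E\to B$ is a *microfibration* if, for every map $\Delta^i\times[0,1]\to B$, every lift on $\Delta^i\times0$ extends to a lift on some $\Delta^i\times[0,\varepsilon]$. Projections are microfibrations, as are composites and base changes of microfibrations. We use the following form of the definition.

**(M)** *Let $C\subset\mathbb R^m$ be a simplex of any dimension. Let $\beta$ be a map to $B$ defined near $C\times0$ in $\mathbb R^m\times\mathbb R^k$. Then any lift of $\beta(-,0)$ near $C$ extends to a lift of $\beta$ near $C\times0$.*

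To see this for $k=1$, enlarge $C$ to a thin $m$-simplex and apply the definition, recalling that a lift on $C\times[0,\varepsilon]$ is defined on a neighbourhood. Then induct on $k$.

### Invariant sheaves

A *CAT-invariant sheaf* $\Psi$ is a continuous contravariant functor from $n$-manifolds without boundary and their embeddings to spaces, satisfying the sheaf condition. In particular, isotopies act by homotopies. We assume $n\ge1$, since for $n=0$ the Theorem is (a).

For a compact subset $K$ of a manifold, put $\Psi(K)=\operatorname{colim}_{U\supset K}\Psi(U)$. The sheaf is *microflexible* if all restrictions $\Psi(K)\to\Psi(K')$ between compact sets are microfibrations. It is *flexible* if they are Serre fibrations.

A *boundary condition* $a$ along a closed set $A\subset N$ is the germ along $A$ of a point of some $\Psi(U)$, $U\supset A$. The space $\Psi(N\operatorname{rel}a)$ is the directed union, over representatives $(U,\tilde a)$, of the subspaces of sections equal to $\tilde a$ on $U$. For a disc or annulus $K$, the space $\Psi(K\operatorname{rel}b)$ is the fibre of $\Psi(K)\to\Psi(\partial K)$ over $b$.

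**Gromov's theorem** ([5, §2.2], [6, Essay V, Appendix A], in the form quoted in [7, §4]). *Let $j\colon\Psi\to\Gamma$ be as in the Theorem, with neither (H) nor (W) assumed. If no component of $N\setminus A$ has compact closure in $N$, then $\Psi(N\operatorname{rel}a)\to\Gamma(N\operatorname{rel}ja)$ is a weak equivalence. Every microflexible $\Psi$ admits such a map to a flexible sheaf $\Psi^f$. The space $\Psi^f(N)$ is weakly equivalent to the space of sections of the bundle with fibre $\Psi(\mathbb R^n)$ associated to the tangent bundle.*

### Conditions (H) and (W)

Identify $\mathbb R^n$ with $D^n\cup(S^{n-1}\times[0,\infty))$. For $t>0$, put $D_t=D^n\cup(S^{n-1}\times[0,t])$ and $S_t=\partial D_t$. Boundary conditions along different spheres $S_t$ are identified by translation in $t$. For $0<s<t$, write
$$F_t(b)=\Psi(D_t\operatorname{rel}b),\qquad \mathcal C_{s,t}(b,b')=\Psi(S^{n-1}\times[s,t]\operatorname{rel}b\sqcup b').$$
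A point of $\mathcal C_{s,t}(b,b')$ is an *annulus from $b$ to $b'$*.

A *rescaling* is an increasing CAT-isomorphism of intervals that is a translation near each end. Any two rescalings between the same intervals are isotopic through rescalings. Hence $F(b)=F_t(b)$ is canonically independent of $t$ up to homotopy, and $\pi_0\mathcal C_{s,t}(b,b')$ is canonically independent of $s,t$. Under gluing, the latter sets are the morphism sets of a category $[\mathcal C]$, which a priori has no identities.

**(H)** The category $[\mathcal C]$ has identities and is a groupoid.

Under (H), whether $F(b)$ is empty depends only on the component of $b$ in $[\mathcal C]$. Call the component *fillable* if $F(b)\neq\varnothing$.

**(W)** Condition (H) holds, and each fillable component contains an annulus $\iota\in\mathcal C_{s,t}(b_0,b_1)$ such that gluing on $\iota$ is a weak equivalence $\mathcal C_{r,s}(b,b_0)\to\mathcal C_{r,t}(b,b_1)$ for all $b$ and all $0<r<s$.

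**Convention.** The word *equivalence* means homology equivalence throughout the proof of (i), and weak equivalence throughout the proof of (ii).

## 3. Fibrewise equivalences

Let $\mathcal X$ be a presheaf of simplicial sets on CAT-manifolds. Its *stalk* $\mathcal X_u$ at $u\in\mathbb R^k$ is the colimit of its values on neighbourhoods of $u$. Let $\operatorname{Sing}\mathcal X$ be the diagonal of the bisimplicial set $k\mapsto\mathcal X(\Delta^k)$, again using germs along $\Delta^k$.

**Lemma 1.** *If $\mathcal X'\to\mathcal X$ is an equivalence on every stalk, then $\operatorname{Sing}\mathcal X'\to\operatorname{Sing}\mathcal X$ is an equivalence.*

*Proof.* A map of simplicial sets is a homology equivalence exactly when the free abelian group functor turns it into a weak equivalence. That functor commutes with stalks and diagonals, so it suffices to treat weak equivalences. Using a mapping cylinder, assume $\mathcal X'\subset\mathcal X$.

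The diagonal is naturally weakly equivalent to the fat realisation [12, Appendix A]
$$X=\Big(\coprod_k|\mathcal X(\Delta^k)|\times\Delta^k\Big)\Big/\text{face relations}.$$
Let $X'\subset X$ be the subcomplex defined by $\mathcal X'$. Let $X^k$ be the union of $X'$ and the terms of index at most $k$, so that $X^{-1}=X'$.

Define $\operatorname{Sd}\colon X\to X$ by
$$\operatorname{Sd}(x,\tau(t))=(\tau^*x,t),$$
where $\tau\colon\Delta^k\to\Delta^k$ runs over the ordered top simplices of the barycentric subdivision. This map preserves each $X^k$. It is homotopic to the identity of the pair $(X,X')$. The homotopy is given by the same formula, using the usual face-compatible triangulation of $\Delta^k\times[0,1]$ between $\Delta^k$ and its subdivision, and projecting each simplex to $\Delta^k$.

By induction, it suffices to deform any map $f\colon(D^i,\partial D^i)\to(X^k,X')$ with $k\geq0$ into $X^{k-1}$, through maps to $(X,X')$. The image of $f$ lies in
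$$T=X^{k-1}\cup(|K|\times\Delta^k)$$
for some finite subcomplex $K\subset\mathcal X(\Delta^k)$. Put $K'=K\cap\mathcal X'(\Delta^k)$.

For each $u\in\Delta^k$, the map $|K|\to|\mathcal X_u|$ deforms into $|\mathcal X'_u|$ relative to $|K'|$. The deformation involves finitely many simplices, so it is defined over a neighbourhood of $u$. By Lebesgue's lemma there is an $m$ with the following property. For every top simplex $\tau$ of the $m$-fold subdivision, the map $\tau^*\colon|K|\to|\mathcal X(\Delta^k)|$ deforms into $|\mathcal X'(\Delta^k)|$ relative to $|K'|$.

Thus the restriction of $\operatorname{Sd}^m$ to $|K|\times\tau$ deforms into $X^{k-1}$, while the subspace $(|K'|\times\tau)\cup(|K|\times\partial\tau)$ stays in $X^{k-1}$. By homotopy extension, we may take the deformation to be fixed on that subspace. These deformations glue to a deformation of $\operatorname{Sd}^m|_T$ into $X^{k-1}$, fixed on $X^{k-1}$. Since $f\simeq\operatorname{Sd}^mf$, we are done. ∎

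**Lemma 2.** *Let $E'\to E$ be a map between microfibrations over $B$. If $E'_b\to E_b$ is an equivalence for every point $b$ of $B$, then $E'\to E$ is an equivalence.*

*Proof.* For $\sigma\colon P\to B$, let $L(\sigma)$ be the space of lifts of $\sigma$ to $E$. A map $Q\to L(\sigma)$ is thus a lift of $Q\times P\to P\to B$. Put
$$\mathcal E(P)=\coprod_{\sigma\in B(P)}\operatorname{Sing}L(\sigma).$$
The presheaf $\mathcal E_l$ of $l$-simplices consists of maps $\Delta^l\times P\to E$ whose projection to $B$ is independent of the first variable. Contracting $\Delta^l$ to a vertex shows that $E\to\mathcal E_l$ is a homotopy equivalence. This holds for every $l$, so $\operatorname{Sing}E\to\operatorname{Sing}\mathcal E$ is a weak equivalence. The same applies to $E'$, and by Lemma 1 it remains to compare stalks.

The stalk of $\mathcal E$ at $0\in\mathbb R^k$ is $\coprod_\sigma\operatorname{Sing}G_\sigma$. Here $\sigma$ runs over germs at $0$ of maps to $B$, and $G_\sigma=\operatorname{colim}_{U\ni0}L(\sigma|_U)$. It therefore suffices to show, for any microfibration $E\to B$, that evaluation
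$$G_\sigma\longrightarrow E_{\sigma(0)}$$
is a weak equivalence.

We check the compression criterion. We are given a simplex $C$, a map $e\colon C\to E_{\sigma(0)}$, and a lift $\tilde e(x,v)$ of $\sigma(v)$ near $\partial C\times0$ with $\tilde e(x,0)=e(x)$. Choose a CAT cutoff function $\chi(x)$ equal to $1$ near $\partial C$ and supported where $\tilde e$ is defined. Put $\rho(x,v)=\chi(x)v$. In the PL case, define $\rho$ instead by truncating each coordinate of $v$ to $[-\chi(x),\chi(x)]$.

The map $e_1(x,v)=\tilde e(x,\rho(x,v))$, extended by $e(x)$ off the support of $\chi$, lifts $\sigma(\rho(x,v))$ near $C\times0$. By (M), it extends to a lift $e_2(x,v,w)$ of $\sigma(\rho(x,v)+w)$ for small $v,w\in\mathbb R^k$. Then
$$e_2\big(x,\,v,\,v-\rho(x,v)\big)$$
lifts $\sigma(v)$ near $C\times0$. It equals $e$ at $v=0$, and it equals $\tilde e$ near $\partial C\times 0$. This is the required extension. ∎

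## 4. Filling a disc

Let $\Psi$ be microflexible and satisfy (H) or (W), according to the Convention. Gluing on an annulus $g$ from $b$ to $b'$ gives a map $g_*\colon F(b)\to F(b')$. Its homotopy class depends only on the class of $g$ in $[\mathcal C]$, and $(hg)_*\simeq h_*g_*$.

**Lemma 3.** *Every $g_*$ is an equivalence.*

*Proof.* Let $K$ be a finite subcomplex of $\operatorname{Sing}F(b)$. Its simplices all agree with one representative of $b$ on a thin collar of the boundary. So the inclusion of $K$ factors through $c_*$, where $c$ is that collar regarded as an annulus. Since $1_bc=c$ in $[\mathcal C]$, the restriction of $(1_b)_*$ to $K$ is homotopic to the inclusion.

Thus $(g^{-1})_*g_*$ and $g_*(g^{-1})_*$ are homotopic to the identity on every finite subcomplex. It follows that $g_*$ is a homology equivalence, which proves the lemma under (H). It also follows that $g_*$ is injective on homotopy groups at every base point: a sphere killed by $g_*$ is freely null-homotopic, hence trivial.

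Now assume (W). In a component that is not fillable, all the spaces $F(b)$ are empty. In a fillable component, take $\iota\in\mathcal C_{s,t}(b_0,b_1)$ as in (W), and fix $0<r<s$. The restriction $F_s(b_0)\to\Psi(D_r)$ is a microfibration, being a base change of $\Psi(D_s)\to\Psi(D_r\sqcup S_s)$. Likewise $F_t(b_1)\to\Psi(D_r)$ is a microfibration. On the fibres over $x\in\Psi(D_r)$, the map $\iota_*$ is the weak equivalence
$$\mathcal C_{r,s}(x|_{S_r},b_0)\longrightarrow\mathcal C_{r,t}(x|_{S_r},b_1).$$
By Lemma 2, $\iota_*$ is a weak equivalence.

For any $h$ with target $b_1$, we have $\iota_*\simeq h_*(h^{-1}\iota)_*$. All these maps are bijective on $\pi_0$, so $h_*$ is surjective on homotopy groups, and hence is a weak equivalence. Finally, given any $g$ in this component, choose $h$ from the target of $g$ to $b_1$. Both $h_*$ and $(hg)_*$ are weak equivalences, and therefore so is $g_*$. ∎

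Put $E=\Psi(D_1)$ and $B=\Psi(S_1)$. The restriction $p\colon E\to B$ is a microfibration with fibres $F_1(b)$.

**Lemma 4.** *For every path $\gamma\colon\mathbb R\to B$ and every $t\in\mathbb R$, the inclusion of the fibre $F_1(\gamma(t))\to\gamma^*E$ is an equivalence.*

*Proof.* For a nonempty open interval $J$, let $E_J$ be the part of $\gamma^*E$ over $J$. Call $J$ *good* if the inclusion of every fibre of $E_J\to J$ is an equivalence.

Fix $t_0$. Represent the germ $\gamma(t_0)$ on a thin annulus $S^{n-1}\times[s,1]$, and let $b$ be the germ of this representative along $S_s$. By microflexibility and (M), the path $t\mapsto(b,\gamma(t))$ in $\Psi(S_s\sqcup S_1)$ lifts near $t_0$ to a family of annuli $g_t$ from $b$ to $\gamma(t)$. For any interval $J$ in the domain of this family, gluing gives a map
$$J\times F_s(b)\longrightarrow E_J,\qquad (t,x)\longmapsto\big(t,(g_t)_*x\big)$$
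of microfibrations over $J$. It is an equivalence on fibres by Lemma 3, and hence an equivalence by Lemma 2. So $J$ is good.

Next suppose that $J$, $J'$ and $J\cap J'$ are good. The presheaf union $E_J\cup E_{J'}$ has the same stalks as $E_{J\cup J'}$. By Lemma 1, the pushout of
$$\operatorname{Sing}E_J\longleftarrow\operatorname{Sing}E_{J\cap J'}\longrightarrow\operatorname{Sing}E_{J'}$$
maps to $\operatorname{Sing}E_{J\cup J'}$ by a weak equivalence. Both arrows are injective equivalences, so $J\cup J'$ is good.

A bounded interval is a finite chain of arbitrarily short intervals in which only consecutive ones meet. Hence every bounded interval is good. Passing to the filtered colimit shows that $\mathbb R$ is good. ∎

The conclusion of Lemma 4 also holds for the flexible sheaf $\Gamma$, by (b).

## 5. Proof of the Theorem

### The case where $N\setminus A$ is connected

Choose a chart $\mathbb R^n\subset N\setminus A$, and put
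$$Y=\operatorname{colim}_{r<1}\Psi(N\setminus D_r\operatorname{rel}a).$$
Let $q\colon Y\to B$ be restriction. The sheaf condition gives
$$\Psi(N\operatorname{rel}a)=Y\times_BE.$$

Let $Z$ be the space of pairs $(y,\gamma)$ with $y\in Y$, $\gamma\colon\mathbb R\to B$ and $\gamma(0)=q(y)$. Define
$$W=\{(y,\gamma,t,e)\in Z\times\mathbb R\times E\mid p(e)=\gamma(t)\},$$
and let $W_0,W_1\subset W$ be the subspaces where $t=0$ and $t=1$.

The maps $W\to Z\times\mathbb R$ and $W_t\to Z$ are base changes of $p$, so $W$, $W_0$ and $W_1$ are microfibrations over $Z$. On the fibre over $(y,\gamma)$, the inclusion $W_t\to W$ is the equivalence of Lemma 4. By Lemma 2, both inclusions are equivalences. Forgetting $\gamma$ is a homotopy equivalence $W_0\to Y\times_BE$, because $\mathbb R$ contracts to $0$.

The same constructions and arguments apply to $\Gamma$. We obtain a commutative diagram whose horizontal maps are equivalences:
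$$\begin{array}{ccccccc}
\Psi(N\operatorname{rel}a)&\longleftarrow&W_0&\longrightarrow&W&\longleftarrow&W_1\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\Gamma(N\operatorname{rel}ja)&\longleftarrow&W_0^\Gamma&\longrightarrow&W^\Gamma&\longleftarrow&W_1^\Gamma .
\end{array}$$

Now $W_1$ is the homotopy pullback of $Y\to B\leftarrow E$. Each of these three spaces is a filtered colimit of spaces to which Gromov's theorem applies. For $E$ and $B$, use open discs and open annuli. For $Y$, connectedness of $N\setminus A$ implies that each component of $N\setminus(A\cup D_r)$ has a limit point in $D_r$, so its closure in $N\setminus D_r$ is not compact.

By (c), the right vertical map is a weak equivalence. Hence the left vertical map is an equivalence.

### The general case

Represent $a$ on an open set $O\supset A$. For an open set $V\subset N\setminus A$ whose frontier lies in $O$, put
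$$\Psi_a(V)=\Psi(V\cup O\operatorname{rel}a|_{O\setminus V}),$$
and similarly for $\Gamma$. This is the space of families on $V$ that, locally in the parameter, agree with $a$ outside a subset of $V$ closed in $N$. We have $\Psi_a(N\setminus A)=\Psi(N\operatorname{rel}a)$, and we have just proved that $j$ is an equivalence on $\Psi_a(V)$ for connected $V$.

The construction $\Psi_a$ takes disjoint unions that are locally finite in $N$ to products. Indeed, over a compact set of parameters one closed subset suffices in each factor, and a locally finite union of closed sets is closed.

Consider the sets $V\supset N\setminus O$ that are unions of open balls in $N\setminus A$ forming a locally finite family in $N$. Every closed subset of $N$ disjoint from $A$ lies in such a $V$. So $\Psi(N\operatorname{rel}a)$ is the directed union of the corresponding spaces $\Psi_a(V)$. The components of each $V$ form a locally finite family. Thus $j$ is a filtered colimit of products of equivalences, and (a) proves (ii).

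For (i), first split off the factor corresponding to the union of the components of $N\setminus A$ that are not relatively compact. Gromov's theorem applies to this factor. For the other factor we may assume that $N\setminus A$ has compact closure. Then finite families of balls suffice, so all the products above are finite. Finite products of homology equivalences are homology equivalences, which proves (i). ∎

## 6. The finiteness hypothesis cannot be dropped

This section is not used above. Take CAT = Diff and $n=1$. Let $\Psi(M)(P)$ be the set of codimension-one foliations of $P\times M$ transverse to the slices $\{x\}\times M$. This sheaf is microflexible [7, §7]. It satisfies (H) because each $\Psi(M)$ has only one point.

**Proposition.** *For $M=\mathbb N\times S^1$, the map $j\colon\Psi(M)\to\Psi^f(M)$ is not injective on $H_1$.*

*Proof.* The space $\Psi^f(S^1)$ is weakly equivalent to the free loop space of $\Psi(\mathbb R)$, and it is connected by the Corollary. Hence $\Psi(\mathbb R)$ is simply connected, and $\pi_1\Psi^f(S^1)\cong\pi_2\Psi(\mathbb R)$ is abelian.

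Let $G$ be the group of diffeomorphisms of $\mathbb R$ that commute with $T(x)=x+1$. A loop in $\Psi(S^1)$ is a foliation of $[0,1]\times S^1$. Following its leaves and lifting to $\mathbb R$ defines a surjective holonomy homomorphism from $\pi=\pi_1\Psi(S^1)$ to $G$. The element $T$ lies in the perfect subgroup $\widetilde{\mathrm{PSL}}_2(\mathbb R)\subset G$, so some $z\in[\pi,\pi]$ has holonomy $T$.

Both sheaves take disjoint unions to products. The element
$$\zeta=(z,z^2,z^3,\dots)\in\pi^{\mathbb N}=\pi_1\Psi(M)$$
is therefore killed by $j$.

We claim that $\zeta$ is not a product of commutators, by the Milnor–Wood estimate. Given $f,g\in G$ and $x\in\mathbb R$, multiply $f$ and $g$ by powers of the central element $T$ so that $f(x),g(x)\in[x,x+1)$. Then $fg(x)$ and $gf(x)$ both lie in $[x,x+2)$. Hence a commutator moves each point by less than $2$, and a product of $m$ commutators moves each point by less than $2m$. No single $m$ works for all the powers $T^k$. So $\zeta$ is nonzero in $H_1(\Psi(M))$. ∎
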